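# Sixth and twelfth moments of Dirichlet $L$-functions to prime power moduli, with and without GRH

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix an odd prime $p$ and let $q\to\infty$ through powers of $p$. Let $M_j(q)=\sum^*_{\chi \bmod q}|L(1/2,\chi)|^j$, summed over the $\varphi^*(q)$ primitive characters. Implied constants may depend on $p$.

**Previous results.** Milićević and White [MW] proved $M_{12}(q)\ll q^{2+\varepsilon}$, whence $M_6(q)\ll q^{5/4+\varepsilon}$. Miao and Zhang [MZ] lowered these exponents to $2-\frac{51}{261961}$ and $\frac54-\frac3{332}$. They followed de Faveri and Pandey [DFP], who obtained $2-\frac{520}{445121}$ and $\frac54-\frac1{60}$ for $\zeta$.

Under the generalized Riemann hypothesis (GRH), the method of Soundararajan [So] and Harper [Ha] gives $M_{2k}(q)\ll_k q(\log q)^{k^2}$; see [Sz]. In November 2026 Alpöge announced a proof of GRH for Dirichlet $L$-functions, formalized in Lean; see [Ba, Li]. I have not checked that proof. Granting it, the last bound is the state of the art. It has the conjectured order, so what remains is the constant. Harper's method gives $\exp(e^{O(k)})$. The best explicit form I know is $O(\exp(e^{18.63k}))$, proved for $\zeta$ in [Ta].

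**New results.** I improve the known bounds both with and without GRH. Put
$$a_k=(1-1/p)^{k^2}\prod_{r\ne p\text{ prime}}(1-1/r)^{k^2}\sum_{i\ge0}d_k(r^i)^2r^{-i}.$$

**Theorem 1.** *Assume GRH. For all large $q$,*
$$M_6(q)\le 38\,a_3\,\varphi^*(q)(\log q)^9,\qquad M_{12}(q)\le e^{558}a_6\,\varphi^*(q)(\log q)^{36}.$$
*For each real $k\ge1$, the corresponding bound for $M_{2k}(q)$ holds with constant $\exp(O(e^{3k/2}/k))$.*

Since $a_3<0.05$, this gives $M_6(q)\le2\varphi^*(q)(\log q)^9$. For comparison, $\exp(e^{18.63k})>\exp(10^{24})$ at $k=3$. The proof replaces Harper's decomposition into good and bad sets by one identity, and it also applies to thin cosets. I do not obtain the conjectured asymptotic, which has $42/9!$ in place of $38$.

**Theorem 2.** *Without using GRH,*
$$M_6(q)\ll_\varepsilon q^{203/170+\varepsilon},\qquad M_{12}(q)\ll q^{2-1/78}.$$

Here $203/170=\frac54-\frac{19}{340}<\frac65$. The savings are about 6 and 66 times those of [MZ], and they exceed those of [DFP]. These bounds are weaker than what GRH gives, but they are independent of its announced proof.

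Throughout, $H_d$ is the group of characters modulo $d$. For $d<q$, the primitive characters form a union of cosets of $H_d$.

## 2. Proof of Theorem 1

Let $w(u)=e^{-u/2}\max(1-u,0)$. With $\gamma$ Euler's constant, put
$$I(\lambda)=\gamma+\int_0^1\frac{w(u)^2e^{\lambda u}-1}{u}\,du=\gamma-\frac32+\sum_{i\ge1}\frac{2(\lambda-1)^i}{i\,(i+2)!}.$$

**Proposition 3.** *Assume GRH. Fix $k,m>0$ and $0<\delta\le1$, and put $\lambda=3k/(2\delta)$. Let $d$ be a power of $p$ with $q^\delta/p\le d<q$. The mean of $|L(1/2,\chi)|^{2k}$ over any primitive coset of $H_d$ is at most $(C+o(1))a_k(\log q)^{k^2}$, where*
$$C=m^{-k^2}\Big(e^{3km/4+k^2I(0)/2}+J\,e^{0.55\lambda+k^2I(\lambda)/2}\Big)^2,$$
$$J^2=\Big(1+\lambda I'(\lambda)+\frac{22}{k^2}\Big)^2+\frac4{k^2}\int_0^1e^{(\lambda-1)u}du.$$

*Proof.* For $t\ge2$ put
$$c_t(n)=\frac{\Lambda(n)}{\log n}\,w\Big(\frac{\log n}t\Big),\qquad P_t=\sum_n\frac{c_t(n)\chi(n)}{\sqrt n},\qquad Z_t=e^{kP_t}=\sum_n\frac{b_t(n)\chi(n)}{\sqrt n}.$$
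GRH is used only through Soundararajan's inequality [So], in the form [Ch, Theorem 2.1] with parameter $1/2$:
$$|L(1/2,\chi)|^k\le\exp\Big(\frac{3k\log q}{4t}+O(1/t)\Big)|Z_t|.\tag{1}$$

A dot denotes $\partial/\partial t$, which exists almost everywhere. The function $b_t$ is multiplicative, $0\le\dot c_t\le\frac32t^{-2}\Lambda$, and $\dot b_t=k\dot c_t*b_t$. Hence
$$0\le b_t(n)\le d_k(n),\qquad 0\le \dot b_t(n)\le\tfrac32t^{-2}d_k(n)\log n.\tag{2}$$

*The identity.* Let $\psi(v)=\min(1,\max(0,10v-10))$ and $\psi_t(n)=\psi(t^{-1}\log(d/n))$, so that $0\le-\dot\psi_t\le11/t$. Define
$$S_t=\sum_n\frac{b_t(n)\psi_t(n)\chi(n)}{\sqrt n},\qquad B_t=k\dot P_tS_t-\dot S_t.$$
The coefficient of $\chi(n)/\sqrt n$ in $B_t$ is
$$\sum_{rl=n}k\dot c_t(r)b_t(l)\big(\psi_t(l)-\psi_t(n)\big)-b_t(n)\dot\psi_t(n).$$
It vanishes unless $de^{-1.1t}\le n\le d$, and it lies between $0$ and $\dot b_t(n)+11b_t(n)/t$.

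The derivative of $S_t/Z_t$ is $-B_t/Z_t$. Also $S_2/Z_2=1+o(1)$ uniformly in $\chi$, because the series for $Z_2$ converges absolutely and $|Z_2|\gg1$. With $T=(\log q)/m$, therefore,
$$1+o(1)=\frac{S_T}{Z_T}+\int_2^T\frac{B_t}{Z_t}\,dt.$$
Multiply by $|L(1/2,\chi)|^k$ and apply (1) at each $t$. Minkowski's inequality for the normalized $L^2$ norm on the coset gives
$$(1+o(1))\big\||L|^k\big\|\le e^{3km/4}\|S_T\|+\int_2^T q^{3k/(4t)}e^{O(1/t)}\|B_t\|\,dt.\tag{3}$$

*Mean values.* All these polynomials have length at most $d$, so orthogonality is exact. Put $\mathcal Z_\lambda(t)=\sum_{p\nmid n}b_t(n)^2n^{\lambda/t-1}$. Then $\|S_T\|^2\le\mathcal Z_0(T)$, and Rankin's trick gives
$$q^{3k/(2t)}\|B_t\|^2\le e^{1.1\lambda+O(1/t)}\,t^{-2}\sum_{p\nmid n}\big(t\dot b_t(n)+11b_t(n)\big)^2n^{\lambda/t-1}.\tag{4}$$
This sum is bounded for bounded $t$, since finitely many primes occur and each Euler factor of $Z_t$ is the exponential of a polynomial.

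Now let $t\to\infty$. At a prime $r=e^{ut}\le e^t$, $r\neq p$, the factor of $\mathcal Z_\lambda$ is $1+k^2w(u)^2e^{\lambda u}/r+O(r^{-2})$. For fixed $r$ it tends to $\sum_id_k(r^i)^2r^{-i}$. Mertens' theorems give
$$\mathcal Z_\lambda(t)\sim a_kt^{k^2}e^{k^2I(\lambda)},$$
and the same holds with $0$ in place of $\lambda$.

Regard $b_t(n)^2n^{\lambda/t-1}/\mathcal Z_\lambda$ as a probability measure. The additive function $t\dot b_t/b_t$ is then a sum of independent variables, one for each prime. By (2), higher prime powers contribute $o(1)$ to its mean and variance. These therefore tend to
$$-k^2\int_0^1ww'e^{\lambda u}du=\frac{k^2}2\big(1+\lambda I'(\lambda)\big)\quad\text{and}\quad k^2\int_0^1uw'^2e^{\lambda u}du\le k^2\int_0^1e^{(\lambda-1)u}du,$$
where we used $u(3-u)^2\le4$. So the sum in (4) is at most $(k^4J^2/4+o(1))\mathcal Z_\lambda(t)$. Insert this in (3) and use $\int_2^Tt^{k^2/2-1}dt\sim2k^{-2}T^{k^2/2}$. ∎

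For Theorem 1 take $\delta=1$ and $d=q/p$. The series gives $I(0)<-1.219$. Also $I'(\lambda)=2(e^\mu-1-\mu-\mu^2/2)/\mu^3$ with $\mu=\lambda-1$. We obtain:

| $k$ | $\lambda$ | $m$ | $I(\lambda)$ | $J$ | $C$ |
|---|---|---|---|---|---|
| 3 | 4.5 | 6.5 | $<1.161$ | $<8.42$ | $<37.7$ |
| 6 | 9 | 84 | $<19.37$ | $<106$ | $<e^{557.5}$ |

For general $k\geq1$, take $m=1$ and use $I(\lambda)\ll e^\lambda\lambda^{-3}$. This proves Theorem 1.

## 3. Reduction of Theorem 2 to bilinear forms

Notation starts afresh. All moduli are powers of $p$, and $e(x)=e^{2\pi ix}$. We write $A\lesssim B$ for $A\le q^{o(1)}B$, and $A\approx B$ when also $B\lesssim A$.

"Lipschitz" means $\mathbb Z_p$-valued and 1-Lipschitz. We often use the following consequence of Hensel's lemma. If $\mathbf M\in GL_r(\mathbb Z_p)$ and $f$ is Lipschitz, then $z\mapsto\mathbf Mz+pf(z)$ is a bijective isometry. It therefore maps each residue class uniformly onto a class to the same modulus.

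### 3.1. Standard facts

By the approximate functional equation [MW, Lemma 1],
$$|L(1/2,\chi)|^2\lesssim1+\sum_M\mathcal S(\chi),\qquad \mathcal S(\chi)=\frac1M\Big|\sum_n\chi(n)\omega(n)\Big|^2.$$
Here $M\lesssim q^{1/2}$ is dyadic, and $\omega=\omega_M$ is supported in $[M/2,2M]$ with $\omega^{(i)}\ll_i M^{-i}$. Fix $M$. Orthogonality and the divisor bound give $\sum_\chi\mathcal S(\chi)^2\lesssim q$.

By Postnikov's formula, a primitive $\chi$ satisfies $\chi(1+pz)=e(A\log(1+pz)/q)$ for a $p$-adic unit $A$. We may fix $A\equiv A_0\pmod p$ and write $A=A_0x^2$ with $x\in1+p\mathbb Z_p$. We label $\chi$ by $x$. For $p\le D<q$, cosets of $H_D$ correspond to classes of $x$ modulo $q/D$.

We use stationary phase in the following form. Let $f\in\mathbb Z_p[[y-y_0]]$, $j\ge p$ and $Q\ge j^2$. Consider $\sum e(f(y)/Q)$ over $y\bmod Q$ with $y\equiv y_0\pmod j$.

* If $f'(y_0)$ is a unit, the sum vanishes.
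* If $p\mid f'(y_0)$ and $f''(y_0)$ is a unit, there is a unique critical point $y_*\equiv y_0\pmod p$. The sum vanishes unless $y_*\equiv y_0\pmod j$. In that case it equals $\epsilon Q^{1/2}e(f(y_*)/Q)$, where $|\epsilon|=1$ and $\epsilon$ depends only on $Q$ and $f''(y_0)\bmod p$.

Indeed, an isometric change of variable makes $f$ linear or quadratic.

### 3.2. The large value estimate

Fix a small $\varepsilon>0$ and put $\vartheta=\frac{33}{170}+\varepsilon$. We consider two situations.

**(a)** $q^{0.1317}\lesssim V\lesssim q^{0.151}$ and $P\asymp q^{1/66-1}V^8$. The set $W_0$ consists of the characters with $\mathcal S(\chi)\ge V^2$.

**(b)** $p\le P\le q^{1/3}$ and $V^2=Pq^\vartheta$. The set $W_0$ contains one character from each $H_P$-coset on which $\sum\mathcal S\ge V^2$.

Put
$$R=q/P,\qquad N=q/V^4,\qquad K=N/R^{1/2}.$$

**Proposition 4.** *In both situations, $|W_0|\lesssim N/P$.*

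*Deduction of Theorem 2.* Characters with $\mathcal S(\chi)\le pq^\vartheta$ contribute $\lesssim q^{1+\vartheta}$ to $\sum\mathcal S^3$. For any other $\chi$, let $P\ge p$ be maximal with $\sum_{\chi H_P}\mathcal S\ge Pq^\vartheta$. This sum is $O(P+M)$, so $P\le q^{1/3}$. By maximality it is less than $pPq^\vartheta$. By (b), the characters with a given $P$ contribute $\lesssim V^6N/P=q^{1+\vartheta}$. This proves the sixth moment bound.

For the twelfth moment, values $|L|\le q^{0.1317}$ contribute $\ll q^{0.7902}M_6(q)\ll q^{2-1/66}$. By (a), values up to $q^{0.151}$ contribute $\lesssim q^{2-1/66}$.

For $V\ge q^{0.151}$ we use [MZ, Proposition 6.2] with the exponent pair $(\frac16,\frac23)$. It states that, for $q^{1/5}\le q_1\le q_2<q$, primitive $\chi$ and $\Psi\subseteq H_{q_2}$,
$$\sum_{\psi\in\Psi}\sum_{\psi_1\in H_{q_1}}|L(\tfrac12,\chi\psi\psi_1)|^2\lesssim\big(q_1+q^{1/4}(q_2/q_1)^{1/12}\big)|\Psi|+(q|\Psi|)^{1/2}.$$
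Take $q_1\approx V^2$ small enough for the first term to be absorbed, and $q_2=\min(q/p,q_1^{13}/q^3)$. Let $\chi\Psi$ be the union of the $H_{q_1}$-cosets in $\chi H_{q_2}$ that contain a value $|L|\ge V$. It follows that each $H_{q_2}$-coset has $\lesssim q/V^6$ such values. In all there are $\lesssim qV^{-6}+q^5V^{-32}$.

Finally, $L(1/2,\chi)\ll q^{0.16452}$ by [Mi, Theorem 1], whose limiting exponent is Rankin's $0.164510\ldots$. So this range contributes $\lesssim q^{1.98712}+q^{1.98}$, and $1.98712<2-\frac1{78}$. ∎

The rest of the paper proves Proposition 4. Suppose that $|W_0|$ exceeds $N/P$ by a fixed power of $q$ along a sequence of moduli. We may assume that $\log P/\log q$ converges.

### 3.3. Large values do not cluster

**Lemma 5.** *Suppose $K\gtrsim1$. There is a modulus $k\approx R/N$ such that, after deleting $\lesssim N/P$ elements of $W_0$, each class modulo $k$ contains $\lesssim K^2$ elements.*

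*Proof.* Choose $D_0\approx V^2$ with $D_0\le V^2/\log q$, and $k\approx R/N=V^4/P$ with $k\mid D_0^2$. In both situations $k\lesssim N$ and $k\le q^{0.49}$.

Let $\mathcal A_D(x)$ be the mean of $\mathcal S$ over $\chi H_D$, and put
$$\Delta_D=\mathcal A_D-\mathcal A_{pD}=\frac1M\sum_{p\nmid hn}\omega(n+Dh)\overline{\omega(n)}\,\chi(1+Dh/n).$$
Then $\mathcal A_{D_0}=O(1)+\sum_{D_0\le D\le2M}\Delta_D$. If an $H_{D_0}$-coset contains $f\ge1$ elements of $W_0$, then $\mathcal A_{D_0}\ge f\log q$. Hence $f\le f^2\ll\sum_D|\Delta_D|^2$. So the number of elements with $x\equiv x_0\pmod k$ is
$$\ll\frac q{D_0k}\sum_D\mathbb E_{x\equiv x_0\,(k)}|\Delta_D(x)|^2.\tag{5}$$

Put $Q=q/D$. As in [MW], apply Poisson summation in $n$, with dual variable $|l|\lesssim Q/M$, and put $m=hl$. The complete sum is $\sum_y^*\chi(1+Dy)e(m/(yQ))$. By stationary phase, $\Delta_D$ is, up to $O(q^{-1})$, a sum of $O(1)$ expressions
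$$Q^{-1/2}\sum_{|m|\lesssim q/D^2}a_me(\Phi(x,m)/Q).$$
Here $m$ lies in a unit class modulo $p$, and $a_m\lesssim1$ is independent of $x$. The phase satisfies $\partial_m\Phi=1/y_*=-D/2+\sqrt{A/m+D^2/4}$. With a fixed branch $r(m)=\sqrt{m/A_0}$, it follows that
$$\Phi(x,m)-\Phi(x,m')=(m-m')\big(-D/2+x\xi+D^2f_1(x)\big),\qquad \xi=\frac2{r(m)+r(m')},$$
where $f_1$ is Lipschitz. So only pairs $m'=m-lQ/k$, with $|l|\lesssim k/D$, survive the average in (5).

The terms $l=0$ contribute $\lesssim N/k\approx K^2$. The others contribute
$$E(x_0)=\frac D{D_0k}\sum_{m}\sum_{l\ne0}c_{m,l}\,e(x_0l\xi/k),\qquad c_{m,l}\lesssim1.$$
For fixed $l$, the map $m\mapsto\xi$ is an isometry into the units. Thus $l\xi\bmod k$ determines $(l,k)$, and together with $l$ it determines $m$ modulo $k/(l,k)$. Each residue therefore arises from $\lesssim(k+N)/D$ pairs $(m,l)$. By Parseval,
$$\sum_{x_0\bmod k}|E(x_0)|^2\lesssim\frac{D^2}{D_0^2k^2}\cdot k\cdot\frac{Nk}D\cdot\frac ND\approx\frac{K^2N}P.$$
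Choose a threshold $\approx K^2$ exceeding twice the total diagonal contribution. By Chebyshev's inequality, the classes above this threshold contain $\lesssim N/P$ elements in all. ∎

Make this deletion if $K\gtrsim1$. Then choose $W\subset W_0$ of size $q^\eta N/P$, where $\eta\to0$ sufficiently slowly. Let $F(L)$ be the largest number of elements of $W$ in a class modulo $R/L$. Then $F(L)$ is nondecreasing and $F(L)/L$ is nonincreasing. If $K\gtrsim1$, we also have
$$F(L)\lesssim K^2(1+L/N).\tag{6}$$
We may assume that every class modulo $R/L$ which meets $W$ contains $\approx F(L)$ elements. To arrange this, pigeonhole the class sizes dyadically, from fine to coarse, at $O(\sqrt{\log q})$ geometrically spaced moduli. This costs a factor $q^{o(1)}$.

### 3.4. Möbius transformations

The next step is a $p$-adic relative of the Farey dissections of Jutila and of Bombieri and Iwaniec.

Put $\phi(z)=\sum_{\chi\in W}\chi(z)$. For a unit $\mathfrak a\bmod P$, let $\mathcal L_{\mathfrak a}=\{(m,n):m\equiv\mathfrak an\pmod P\}$ and
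$$T_{\mathfrak a}=\frac1M\sum_{\substack{d\le M/\sqrt P\\p\nmid d}}\ \sum_{\substack{(m,n)\in\mathcal L_{\mathfrak a}\\ \gcd(m,n)=1}}\omega(dm)\overline{\omega(dn)}\,\phi(m/n).$$
We choose a set $\mathcal G$ of matrices $g=(e_1|e_2)$ of determinant $P$, each a basis of some $\mathcal L_{\mathfrak a(g)}$. They will satisfy $|e_i|\ll E_i$, for common values $E_1,E_2$ with $E_1E_2=P$.

In (a), $\sum_W\mathcal S=\sum_{\mathfrak a}T_{\mathfrak a}+O(\sqrt P|W|)$. Take one reduced basis for each $\mathfrak a$, and pigeonhole $|e_1|$ dyadically.

In (b), $\sum_{WH_P}\mathcal S=\varphi(P)(T_1+O(|W|))$. Take the $P$ bases $g_i=\left(\begin{smallmatrix}1&i\\1&i+P\end{smallmatrix}\right)$, $1\le i\le P$, of $\mathcal L_1$.

In both cases $|W|V^2\lesssim|\sum_{g\in\mathcal G}T_{\mathfrak a(g)}|$.

For a primitive vector $v$ with $gv=(m,n)^T$, put $\phi_g(v)=\phi(m/n)$ if $p\nmid n$, and $\phi_g(v)=0$ otherwise. This is a function on $\mathbb P^1(\mathbb Z/R)$. The points with $p\nmid n$ correspond bijectively to the residues $z\bmod q$ with $z\equiv\mathfrak a\pmod P$. Orthogonality gives $\sum_g\|\phi_g\|^2\le q|W|$ in both cases.

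For each $d$, the vector $v$ lies in a box of area $\asymp M^2/(d^2P)\lesssim R$ which is independent of $g$. The weight is uniformly smooth on the scale of this box, so Fourier inversion separates $g$ from $v$. A centred box contains $O(1+\text{area}/\text{covolume})$ primitive vectors of any lattice. So there are $O(M^2/(d^2P))$ vectors $v$, and each point of $\mathbb P^1(\mathbb Z/R)$ arises from $\lesssim1$ of them. Cauchy–Schwarz in $v$ gives
$$P|W|^2V^4\lesssim\sum_{g,g'\in\mathcal G}|\langle\phi_g,\phi_{g'}\rangle|.$$

Write $h=g'g^{-1}=\frac1{P'}\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in lowest terms, and put $j=P/P'$ and $R'=q/P'=Rj$. The entries of $h$ are $O(1)$, because $E_1E_2=P$. So each $g$ has $O(1)$ partners with $P'=1$, and these pairs contribute $O(q|W|)$. This is negligible if $\eta\to0$ slowly enough. Hence, for some $j<P$, the contribution $\mathcal O_j$ of the pairs with $P'=P/j$ satisfies
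$$\mathcal O_j\gtrsim q|W|,\qquad |W|\approx N/P.\tag{7}$$
We shall contradict (7).

**Lemma 6.** *Let $P'>1$. Then $\varrho=bc$ is a unit, and $\langle\phi_g,\phi_{g'}\rangle$ is a sum of at most two terms*
$$R'^{1/2}\sum_{\substack{x,s\in W\\ s\equiv t x\ (j)}}\alpha_x\beta_s\,e(\Phi(x,s)/R'),\qquad|\alpha_x|=|\beta_s|=1,$$
*one for each branch of*
$$\Phi_{xs}=\frac{2A_0}{\sqrt{-\varrho}}\Big(1-\frac{P'^2}{4\varrho}\Big(\frac xs-\frac sx\Big)^2\Big)^{-1/2}.\tag{8}$$
*For fixed $h$ and a fixed branch, distinct $\mathfrak a(g)$ give distinct $t\bmod j$.*

*Proof.* Modulo $p$, the matrix $P'h$ has rank one, kernel $(\mathfrak a(g),1)^T$ and image $(\mathfrak a(g'),1)^T$. So $a,b,c,d$ are units. Substitute $z=-(d/c)(1+P'y)$. Then $hz=(a/c)(1+P'/(ry))$, where $r=ad=\varrho+P'^2$. Therefore
$$\langle\phi_g,\phi_{g'}\rangle=\sum_{\chi,\chi'\in W}\chi(-d/c)\overline{\chi'}(a/c)\sum_{\substack{y\bmod R',\ p\nmid y\\y\equiv y_0\ (j)}}\chi(1+P'y)\overline{\chi'}\Big(1+\frac{P'}{ry}\Big),$$
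where $y_0\bmod j$ corresponds to $\mathfrak a(g)$.

Put $A=A_0x^2$ and $A'=A_0s^2$. The critical points solve $Ary^2+P'(A+A')y+A'=0$, and they are nondegenerate. Equivalently, $A'/A=-y(ry+P')/(1+P'y)$. The right side is an isometry on each unit class modulo $p$, which gives the condition $s\equiv tx\pmod j$.

The critical value satisfies $\Phi_A=P'^{-1}\log(1+P'y_*)$. Implicit differentiation gives $\Phi_{AA'}=-1/(2Ary_*+P'(A+A'))$. So $\Phi_{AA'}^{-2}=P'^2(A-A')^2-4\varrho AA'$, which is (8). ∎

## 4. Situation (a)

Here $K^2\asymp q^{1/66}$, $P/K^9\gtrsim q^{0.0005}$ and $|W|\gtrsim q^{0.17}$. We have $\varrho\ll P'^2$, and each $\varrho$ arises from $\lesssim1$ matrices $h$. Lemma 6 gives the trivial bound
$$\mathcal O_j\lesssim P'^2R'^{1/2}|W|^2\approx Kj^{-3/2}q|W|.$$
So (7) forces $j\le K$.

Put $m=\lceil K^4q^{0.0002}\rceil$ and choose a modulus $k_1\asymp|W|/(K^2m)$, so that $j\mid k_1\mid k$. Split $W$ into $\lesssim|W|/m$ groups of size at most $m$, with the elements of each group congruent modulo $k_1$ and distinct modulo $k$. By Lemma 5 this can be done by sorting each class modulo $k_1$ by residue modulo $k$ and dealing it out cyclically.

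By Cauchy–Schwarz twice, the bilinear sum of Lemma 6 over two groups is at most $m\,\mathcal Q(\varrho)^{1/4}$, where
$$\mathcal Q(\varrho)=\sum_{x,x',s,s'}e\Big(\frac{\Phi(x,s)-\Phi(x,s')-\Phi(x',s)+\Phi(x',s')}{R'}\Big)\ge0.$$
Fix $\varrho\bmod p$ and a branch, and sum over all $\varrho\ll P'^2$ in this class. The terms with $x=x'$ or $s=s'$ give $O(P'^2m^3)$.

By (8), the numerator above is $(x-x')(s-s')f(\varrho)$, where
$$f(\varrho)=2A_0(-\varrho)^{-1/2}\Big(1+\sum_{i\ge1}c_i(P'^2/\varrho)^i\Big),\qquad c_i\in\mathbb Z_p.$$
For the remaining terms, the sum over $\varrho$ therefore has modulus $Q$ with $K^2\lesssim R'/k^2\le Q\le R'/k_1^2$. Here $f'$ is a unit and $v_p(f'')=v_p(3)$. So the complete sum vanishes, and each additive twist of it is $O(Q^{1/2})$. Completion gives
$$\sum_\varrho\mathcal Q(\varrho)\lesssim P'^2m^3+m^4R'^{1/2}/k_1.$$
By Hölder's inequality,
$$\frac{\mathcal O_j}{q|W|}\lesssim Kj^{-3/2}\Big(\frac1m+\frac{R'^{1/2}}{k_1P'^2}\Big)^{1/4}\lesssim\Big(\frac{K^4}m+\frac{K^5m}P\Big)^{1/4}.$$
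This is bounded by a negative power of $q$, contradicting (7).

## 5. A refined decoupling inequality

For (b) we need a variable-coefficient $p$-adic form of the refined decoupling theorem of [GIOW]. We prove it by the high–low method of [GMW], which was adapted to $\mathbb Q_p$ in [GLY].

Let $\beta\ge p$, and let $B=p^\nu$ be minimal with $B^2\ge\beta$. For $z\in\mathbb Z_p^2$ let
$$\Theta(z,x)=z_1x+z_2x^2+p\sum_{i\ge1}c_i(z)x^i,\tag{9}$$
a finite sum with Lipschitz $c_i$. A *$k$-cap* is a class of $x$ modulo $k$, and a *$k$-square* is a class of $z$ modulo $k$. Let $\mathbb E_k$ denote averaging over $k$-squares. In each cap $\tau$ fix a point $x_\tau$, and put $\delta_\tau(z)=\partial_x\Theta(z,x_\tau)$.

Call $u$ *$\tau$-adapted* if $u(z)e(-\Theta(z,x_\tau)/\beta)$ takes equal values at $z$ and $z'$ whenever $\Theta(z,\cdot)-\Theta(z',\cdot)$ is constant modulo $\beta$ on $\tau$. Adapted functions form a vector space. It contains $e(\Theta(z,x)/\beta)$ for $x\in\tau$, and all functions adapted to subcaps. It is preserved by truncation according to $|u|$. We use three facts about $k$-caps, $k\le B$.

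**(A)** If $u$ is $\tau$-adapted, then on each $\beta/k^2$-square (everywhere, if $k=B$) the function $ue(-\Theta(\cdot,x_\tau)/\beta)$ depends only on $\delta_\tau\bmod\beta/k$. In particular it is constant on $\beta/k$-squares. This follows from Taylor's formula.

**(B)** For adapted $u_\tau$, we have $\mathbb E_{\beta/k}|\sum u_\tau|^2=\sum|u_\tau|^2$. For distinct $p$-caps $\sigma,\sigma'$,
$$\mathbb E_{\beta/k}\Big(\Big|\sum_{\tau\subset\sigma}u_\tau\Big|^2\Big|\sum_{\tau\subset\sigma'}u_\tau\Big|^2\Big)\le\Big(\sum_\tau|u_\tau|^2\Big)^2.$$
Indeed, the divided difference of $\Theta$ at $x,x'$ is $z_1+(x+x')z_2+p\cdot(\text{Lipschitz})$. On a $\beta/k$-square it is uniform on a class modulo $\beta/k$. Two such differences, one from $\sigma$ and one from $\sigma'$, are independent. So all cross terms vanish.

**(C)** If $z$ is uniform on a $c$-square and $\tau\ne\tau'$, then, given $\delta_\tau$, the value $\delta_{\tau'}$ is uniform on a class modulo $c(x_{\tau'}-x_\tau)$. Indeed, $z\mapsto(\delta_\tau,(\delta_{\tau'}-\delta_\tau)/(x_{\tau'}-x_\tau))$ is an isometry.

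**Lemma 7.** *For each $B$-cap $\theta$ let $f_\theta$ be $\theta$-adapted. Put $f=\sum f_\theta$ and $G=\sum|f_\theta|^2$. For $\alpha,\gamma>0$,*
$$\operatorname{meas}\{|f|>\alpha,\ G\le\gamma\}\ll\nu^{O(1)}\gamma^2\alpha^{-6}\int G.$$

*Proof.* Write $f_\tau=\sum_{\theta\subset\tau}f_\theta$. We first prove the same bound for
$$\mathcal U=\{|f_\sigma|>\alpha,\ |f_{\sigma'}|>\alpha,\ G\le\gamma\},$$
where $\sigma\ne\sigma'$ are $p$-caps. If $\alpha^2\le4\nu\gamma$, both bounds follow from (B) and Chebyshev's inequality. So assume otherwise.

Put $H=2\nu^2\gamma/\alpha$ and $u_\theta=f_\theta$. For coarser caps define $u_\tau=\sum u_{\tau'}1_{|u_{\tau'}|\le H}$, summed over the $p$ children of $\tau$. Let $G_k=\sum|u_\tau|^2$, summed over $k$-caps. By (B), $\mathbb E_{\beta/(pk)}G_k\le G_{pk}$, so $\int G_k\le\int G$.

Let $p\le k<B$. By (A), on each $\beta/k^2$-square the function $(1-\mathbb E_{\beta/(pk)})|u_\tau|^2$ is a function of $\delta_\tau$ with mean zero on classes modulo $\beta/(pk)$. By (C), these functions are pairwise orthogonal. Hence
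$$\int|G_k-\mathbb E_{\beta/(pk)}G_k|^2\le\sum_\tau\int|u_\tau|^4\le p^2H^2\int G.\tag{10}$$

For $k=B/p^i\geq p$ put $\gamma_k=(i+1)\gamma\le\nu\gamma$. Let $\Omega_k=\{G_k>\gamma_k,\ G_{pk}\le\gamma_{pk}\}$, a union of $\beta/k$-squares. On $\Omega_k$ we have $G_k\le\nu(G_k-\mathbb E_{\beta/(pk)}G_k)$.

Let $z\in\mathcal U$. If $G_{k'}(z)\le\gamma_{k'}$ for all $k'>k$, then
$$\Big|f_\sigma-\sum_{k\text{-caps }\tau\subset\sigma}u_\tau\Big|\le\sum_{k'>k}\frac{G_{k'}}H\le\frac\alpha2,$$
and likewise for $\sigma'$. If $G_k(z)\le\gamma_k$ held for every $k\ge p$, this would give $\alpha^2/4\le G_p\le\nu\gamma$, which we excluded. So there is a largest $k$ with $G_k(z)>\gamma_k$. Then $k<B$ and $z\in\Omega_k$. By (B) and (10),
$$\alpha^4\operatorname{meas}\mathcal U\ll\sum_k\int_{\Omega_k}G_k^2\ll\nu^3H^2\int G,$$
as required.

Now suppose $|f(z)|>\alpha$ and $G(z)\le\gamma$. Some cap $\tau$ has two children with $|f_{\tau'}(z)|>\alpha/(2p\nu)$. Otherwise, descending through largest children would give $|f_\theta(z)|\ge\alpha/2$ for some $\theta$, whence $\alpha^2\le4\gamma$.

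Fix such a $k$-cap $\tau$. Use the isometric coordinates $z'=(\Theta_x,\Theta_{xx}/2)$ at $x_\tau$. On each strip $z_1'=a+kz_1''$,
$$\Theta(z,x_\tau+kx)=\Theta(z,x_\tau)+kax+k^2\widetilde\Theta((z_1'',z_2'),x),$$
with $\widetilde\Theta$ of the form (9). The functions $f_\theta e(-\Theta(\cdot,x_\tau)/\beta)$, $\theta\subset\tau$, are adapted for $\widetilde\Theta$ and the modulus $\beta/k^2$. Apply the first part to them, and sum over strips and over $\tau$. ∎

## 6. An uncertainty principle

Let $Q$ and $\Pi\ge p$ be moduli, at most $q$, and let
$$\Psi(x,s)=xs+\Pi x^2s^2(c_0+pE(x,s)),\qquad c_0\in\mathbb Z_p^\times,\quad E\in\mathbb Z_p[x,s].\tag{11}$$
Let $W_1,W_2\subset\mathbb Z_p$ be such that each class modulo $Q/L$ contains either no points or $\approx F(L)$ points of $W_i$. Put $n=F(Q)$. For coefficients of modulus at most one, define
$$\mathcal B=\Big|\sum_{x\in W_1}\sum_{s\in W_2}\alpha_x\beta_se\Big(\frac{\Psi(x,s)}Q\Big)\Big|,\qquad f(s,u)=\sum_{x\in W_1}e\Big(\frac{\Psi(x,s+u)-\Psi(x,s)}Q\Big).$$
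For $\lambda\mid Q$ let
$$X_\lambda=\{(s,u):s,s+u\in W_2,\ \gcd(u,Q)=\lambda\},\qquad\Sigma_\lambda=\frac1n\sum_{X_\lambda}|f|.$$

**Proposition 8.** *For every $\ell\mid Q$,*
$$\mathcal B^2\lesssim n^2\min\Big(\frac n{F(Q/\ell)},\frac\ell{F(\ell)}\Big)\sum_{\lambda\ge\ell}\Sigma_\lambda.\tag{12}$$
*With $U=Q/\lambda$, trivially $\Sigma_\lambda\lesssim nF(U)$. Suppose that $U>\Pi$ and that $F(Q/c)\lesssim N/c$ for $c\ll(U/\Pi)^{1/2}$. Then for every $L\le U$, with $F_\flat=F(L)U/L$,*
$$\Sigma_\lambda^2\lesssim F(U)F(\lambda)\Big[\Big(\frac{n^2U^2F_\flat^2F(\Pi\lambda)}\Pi\Big)^{1/3}+NF(L)(\Pi U)^{1/2}\Big].\tag{13}$$

*Proof of (12).* Write the sum over $s$ as $H(x)=\sum_IH_I(x)$, where $I$ runs over the classes modulo $\ell$. Expanding the squares gives $\sum_{x\in W_1}\sum_I|H_I(x)|^2\le n\sum_{\lambda\ge\ell}\Sigma_\lambda$. There are $\approx n/F(Q/\ell)$ occupied classes $I$, so Cauchy–Schwarz gives the first bound.

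For the second, note that $x\mapsto(\Psi(x,s)-\Psi(x,s'))/(s-s')$ is an isometry. So on each class of $x$ modulo $Q/\ell$, every $|H_I|$ is constant, and the sum of $|H|^2$ over its $\ell$ residues modulo $Q$ is $\ell\sum_I|H_I|^2$. Each such class meeting $W_1$ contains $\approx F(\ell)$ of its points. We use the proposition only in situation (b), where $F(1)=1$, so each residue modulo $Q$ contains $\lesssim1$ points. Cauchy–Schwarz in $x$ gives the second bound.

*Proof of (13).* Put $X=X_\lambda$ and $\beta=U/\Pi$. For each unit $t_0\bmod\Pi$, use the coordinates $u=\lambda(t_0+\Pi z_1)$ and $z_2=2c_0t_0s$ on a separate copy of $\mathbb Z_p^2$. Integrals below are summed over these copies. By (11),
$$\frac{\Psi(x,s+u)-\Psi(x,s)}Q=\frac{t_0x}U+\frac{c_0\lambda t_0^2x^2}\beta+\frac{\Theta(z,x)}\beta,$$
with $\Theta$ of the form (9). So $f=\sum f_\theta$ with $f_\theta$ adapted to $B$-caps. Averaging $|f|^2$ over $u\in\lambda\mathbb Z_p$ detects $x\equiv x'\pmod U$. By (B), therefore,
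$$\sum_\theta\int|f_\theta|^2\lesssim\mathcal E:=\Pi nF(\lambda).$$
We have $|X|\lesssim nF(U)$. For $c\le\beta$, a $c$-square contains $\lesssim F(Q/c)$ values of $s$, each with $\lesssim F(\beta/c)$ points of $X$.

*An incidence bound,* following Córdoba's $L^2$ argument. Let $\phi_\theta\ge0$ be a function of $|f_\theta|$, and put $h=\sum\phi_\theta$. We claim that
$$\sum_Xh\lesssim a\int h+b\Big(\sum_\theta\int\phi_\theta^2\Big)^{1/2},\qquad a=\frac{nF(L)\beta}L,\quad b^2=|X|NF(L)B.\tag{14}$$
By (A), $\phi_\theta$ is a function of $\delta_\theta\bmod B$. Put $h_c=(\mathbb E_c-\mathbb E_{c/p})h$ and $h_1=\mathbb E_1h$, so that $h=\sum_{c\le B}h_c$. By (C), caps that are incongruent modulo $c$ contribute orthogonally to $h_c$. So $\int h_c^2\le(B/c)\sum\int\phi_\theta^2$. For $c\ge\beta/L$ this gives
$$\Big(\sum_X|h_c|\Big)^2\lesssim|X|F(Q/c)F(\beta/c)c^2\int h_c^2\lesssim b^2\sum_\theta\int\phi_\theta^2.$$
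The remaining $h_c$, if any, add up to $\mathbb E_ch$ for some $c<\beta/L$. Since $\int h\,dz_1$ is independent of $z_2$, summing first for fixed $s$ gives
$$\sum_X\mathbb E_ch\lesssim nF(\beta/c)\,c\int h\le a\int h.$$
This proves (14).

Now split each $f_\theta$ at the height $H=a\mathcal E^{1/2}/b$. By (14) with $\phi_\theta=|f_\theta|1_{|f_\theta|>H}$, the large parts contribute $\lesssim b\mathcal E^{1/2}$ to $\sum_X|f|$.

Let $f^\circ$ be the sum of the small parts, and $G$ the sum of their squared moduli. By (14), $\sum_XG\lesssim a\mathcal E$. Both functions are constant on $\beta$-squares, and each such square contains $\lesssim F(\Pi\lambda)$ points of $X$. By Lemma 7,
$$\#\{z\in X:|f^\circ|>\alpha\}\lesssim a\mathcal E/\gamma+F(\Pi\lambda)\beta^2\gamma^2\alpha^{-6}\mathcal E.$$
The best $\gamma$ makes this $\lesssim\mathcal E\alpha^{-2}(a^2\beta^2F(\Pi\lambda))^{1/3}$. Integrating over $\alpha$,
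$$\Big(\sum_X|f|\Big)^2\lesssim|X|\mathcal E\Big[\big(a^2\beta^2F(\Pi\lambda)\big)^{1/3}+NF(L)B\Big].$$
This is (13). ∎

## 7. Situation (b)

The pair $(g_i,g_{i'})$ has $j=\gcd(i-i',P)$, so $\mathcal O_j$ involves at most $PP'$ pairs. Lemma 6 gives $\mathcal O_j\lesssim Kq|W|$. So (7) forces $K\gtrsim1$, and (6) is available.

### 7.1. Normal form

Split $x$ and $s$ into classes modulo $J=p^3j$. On one pair of classes, put $X=x-x_0$ and $S=s-s_0$, and write $\Phi_{xs}=\rho(X,S)$. By (8), $\rho$ is a unit multiple of
$$1+P'^2\Big(\frac{(x-s)^2}{2\varrho}+\text{integral terms of degree}\ge3\text{ in }x-1,\,s-1\Big).$$
Therefore
$$\rho(X,S)\rho(0,0)=\rho(X,0)\rho(0,S)\big(1+P'^2XS\,H\big),\qquad H\in\mathbb Z_p[[X,S]]^\times.$$
Take the new coordinates
$$\tilde x=\frac1J\int_0^X\rho(X',0)\,dX',\qquad\tilde s=\frac1{J\rho(0,0)}\int_0^S\rho(0,S')\,dS'.$$
Since $p^3\mid J$, we have $X/J\in\tilde x\,\mathbb Z_p[[p^2\tilde x]]^\times$, and likewise for $S$. These changes are isometric in $X/J$ and $S/J$. The mixed derivative of $\Phi/J^2$ becomes $1+\Pi\tilde x\tilde s\tilde H$, where $\Pi=(P'J)^2\asymp P^2$ and $\tilde H\in\mathbb Z_p[[p^2\tilde x,p^2\tilde s]]^\times$.

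Integrate twice and truncate modulo $Q=R'/J^2\asymp R/j$. Up to functions of one variable, which we absorb in the coefficients, the phase is $\Psi/Q$ with $\Psi$ as in (11).

Each term in Lemma 6 involves $\lesssim|W|/n$ pairs of occupied classes. So
$$\mathcal O_j\lesssim PP'R'^{1/2}|W|\max\mathcal B/n.$$
To contradict (7), it suffices to prove
$$\mathcal B^2\le q^{-c}n^2Rj/P^2\quad\text{for some fixed }c>0.\tag{15}$$

### 7.2. Choice of parameters

Write $[v]=q^{v/170}$ and $P=[t]$. Then
$$N=[104-2t]\,q^{-2\varepsilon},\qquad K^2=[38-3t]\,q^{-4\varepsilon},\qquad 0\le t\le38/3.$$
Put $Y=[6+t/3]$ if $t\le6$, and $Y=[48-2t]$ if $t>6$. For a modulus $\lambda$ let
$$y=y(\lambda)=\frac R{N\lambda},\qquad\Gamma(\lambda)=\max\Big(\frac{F(R/\lambda)}{K^2},\frac{yF(\lambda)}P\Big).$$
Let $\ell$ be the largest modulus with $y(\ell)\ge Y$ and $\Gamma(\ell)\ge Y$, and put $\Gamma=\Gamma(\ell)$. It exists, and $y(\ell)\ll PY$, because $\Gamma(\lambda)\ge y/P$ and $NPY\le R$. Also $\ell\le R/N\le Q$. Maximality and (6) give $F(R/\ell)\lesssim K^2Y$.

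For $\lambda\ge\ell$ and $U=Q/\lambda\le Ny$, we therefore have
$$F(\lambda)\le P\Gamma/y,\qquad F(\Pi\lambda)\ll P^3\Gamma/y,\qquad F(U)\lesssim K^2\min(Y,1+y).\tag{16}$$
Moreover $U/\Pi\ll NY/P\le[122]\le(R/N)^2$. So (6) gives the hypothesis on $F(Q/c)$ needed for (13).

We have $n\lesssim N/P$ and $F(R/\ell)\ll jF(Q/\ell)$. By (12), the bound (15) follows once we show
$$\Sigma_\lambda\le q^{-c}\,\Gamma N/P\qquad(\lambda\ge\ell).\tag{17}$$
By (13) and (16), $(P\Sigma_\lambda/(\Gamma N))^2\lesssim T_1^{1/3}+T_2$, where
$$T_1=\frac{K^6P^8Y^3}{N^2}\Big(\frac{F_\flat}{y\Gamma}\Big)^2,\qquad T_2=\frac{P^3F(L)}{N^{1/2}\Gamma^2}\,y^{1/2}F(U)F(\lambda).$$
For $y\ge1$, (16) gives
$$y^{1/2}F(U)F(\lambda)\lesssim K^2P\Gamma Y^{1/2}.\tag{18}$$

**Case $t>6$.** If $U\le N$, then $F(U)\lesssim K^2\le[-10]\,\Gamma$, and the trivial bound gives (17). Otherwise $y>1$ and $U>\Pi$. Take $L\asymp N$, so that $F(L)\lesssim K^2$ and $F_\flat\lesssim K^2y$. Using (18) and $\Gamma\ge Y$,
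$$T_1\lesssim\frac{K^{10}P^8Y}{N^2}=[30-5t]\,q^{-16\varepsilon},\qquad T_2^2\lesssim\frac{K^8P^8}{NY}=q^{-14\varepsilon}.$$

**Case $t\le6$.** If $U\le\ell$, then $F(U)\le P\Gamma/Y\le[-2]\,\Gamma$, and the trivial bound gives (17). Otherwise $U>\ell\gg R/(NPY)\ge[58]$, so $U>\Pi$. Take $L=\ell$. Then $F(L)\le P\Gamma/Y$ and $F(U)\le F_\flat\le K^2P\Gamma y$. Hence
$$T_1\lesssim\frac{K^{10}P^{10}Y^3}{N^2}=q^{-16\varepsilon}.$$
For $y\ge1$, (18) gives
$$T_2^2\lesssim\frac{K^4P^{10}}{NY}=[17t/3-34]\,q^{-6\varepsilon}.$$
For $y<1$, (6) gives $F(\lambda)\lesssim K^2+1/y$ and $F(U)\lesssim K^2$. Taking geometric means with the bounds above:

* if $y\ge K^{-2}$, then $F(\lambda)\lesssim K(P\Gamma/y)^{1/2}$;
* if $y<K^{-2}$, then $F(\lambda)\lesssim1/y$ and $F(U)\lesssim K^2(P\Gamma y)^{1/2}$.

In either event $y^{1/2}F(U)F(\lambda)\lesssim K^3(P\Gamma)^{1/2}$, so
$$T_2^2\lesssim\frac{K^6P^9}{NY^3}=[t-8]\,q^{-10\varepsilon}.$$

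Thus (17) holds in all cases, which contradicts (7). This proves Proposition 4, and with it Theorem 2. ∎
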